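\documentclass[oribibl]{llncs}
\usepackage{amsmath, amssymb, hyperref}
\usepackage{cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\usepackage[margin=1in]{geometry}

\title{Short Proofs for Grid Minors in Damaged Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein showed that the largest square grid minor guaranteed to survive the deletion of $m$ vertices from an $n\times n$ grid has side length $\Theta(\min\{n,n^2/m\})$, and he extended this theorem to shallow minors. We give short self-contained proofs of both results. For ordinary minors we obtain the same constants as his argument, without topology or pathwidth. For shallow minors, a chessboard coloring replaces his use of planar embeddings, dual trees, and treewidth.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

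Let $G$ be the $n\times n$ grid, and let an adversary delete a set $D$ of at most $m$ \emph{damaged} vertices, where $1\le m<n^2$. For which $k$ can we be sure that $G-D$ still has a $k\times k$ grid minor?\footnote{The $n\times n$ grid has the integer points $(x,y)$ with $0\le x,y<n$ as vertices, two being adjacent when their distance is one. A \emph{$k\times k$ grid minor} of a graph consists of disjoint nonempty connected vertex sets $V_{ij}$, one for each vertex $(i,j)$ of the $k\times k$ grid, such that sets with adjacent indices are joined by an edge. It has \emph{depth} at most $\lambda$ if each $V_{ij}$ has a \emph{center} from which all of its vertices can be reached by paths of length at most $\lambda$ inside $V_{ij}$.} Write $f(n,m)$ for the largest such $k$, and $f_\lambda(n,m)$ for the largest such $k$ when the minor must be \emph{shallow}, of depth at most a given integer $\lambda\ge0$. The main theorem of Eppstein~\cite{Epp-EJC-14}, and his generalization of it to shallow minors, state that
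$$f(n,m)=\Theta\left(\min\left\{n,\frac{n^2}{m}\right\}\right)
\qquad\text{and}\qquad
f_\lambda(n,m)=\Theta\left(\min\left\{n,\;n\sqrt{\frac{\lambda+1}{m}},\;\frac{n^2}{m}\right\}\right),$$
with absolute constants. The case $\lambda=0$ concerns grid subgraphs, and he attributes it to Chekuri and Sidiropoulos, who met the problem while approximating the genus of a graph~\cite{CheSid-13}. Because treewidth and grid minor size are proportional in any class that excludes a fixed minor~\cite{DemHaj-Comb-08}, the first formula also limits how quickly vertex deletions can reduce treewidth in such a class. Related questions arose earlier for arrays of faulty processors~\cite{ColMagSit-SJC-97}.

The proofs in~\cite{Epp-EJC-14} are the only ones that we know. The lower bound on $f$ finds a lightly damaged subgrid by averaging, and then applies a lemma on crossing paths that rests on the Jordan curve theorem. A crude upper bound comes from deleting whole rows and columns. The sharper one, about $n^2/2m$, deletes diagonals, builds a path decomposition, and invokes the minor-monotonicity of pathwidth and the known pathwidth of grids~\cite{Bod-TCS-98}. Most of the work lies in the generalization. There the lower bound has three cases. The upper bound uses the uniqueness of the planar embedding of a grid to find a tree in the dual graph, cuts along that tree, builds a tree decomposition from a second tree that interdigitates with the first, and appeals to the treewidth of grids.

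In this paper we prove both formulas from the definitions, with no width parameters and no outside results. We keep Eppstein's averaging step, his diagonal pattern, and his idea of placing obstacles of size $\Theta(\lambda)$ at regular intervals. What changes is the following.
\begin{itemize}
\item All of the lower bounds come from one statement, in which the minor is an explicit subdivision. This is a streamlining of his argument rather than a new method.
\item The diagonal pattern is analyzed by finding one straight line that meets every row or every column of the minor.
\item For shallow minors we damage the corners of the squares of a chessboard. The Hex lemma, which takes one paragraph to prove, then gives one square that meets every row or every column of the minor. This is the largest simplification.
\end{itemize}
Our explicit lower bound is the one that the argument of~\cite{Epp-EJC-14} gives when its rounding is carried out. For some values of $m$ it is weaker, by a bounded factor, than the expression $n^2/4m-O(1)$ printed there; we explain this at the end of Section~\ref{sec:minors}. We do not revisit the other results of that paper, on higher dimensions and on the exact value of $f$ for $m\le n/2$.

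As a matter of terminology, the \emph{rows} of a $k\times k$ grid minor are the sets $\bigcup_i V_{ij}$, and its \emph{columns} are the sets $\bigcup_j V_{ij}$. The rows are disjoint connected sets of at least $k$ vertices each, as are the columns, and every row meets every column.

\section{Planar grid minors}
\label{sec:minors}

We begin with the lower bound, recording the depth of the minor for later use.

\begin{theorem}
\label{thm:lower}
Let $q$ be a positive integer, let $t=\lfloor m/q^2\rfloor$, and suppose that $k=\lfloor n/q\rfloor-t$ is positive. Then $G-D$ has a $k\times k$ grid minor of depth at most $\lceil t/2\rceil$.
\end{theorem}

\begin{proof}
Among $q^2$ disjoint subgrids of side length $k+t$, one has at most $t$ damaged vertices. Choose $k$ undamaged rows and $k$ undamaged columns of this subgrid. Their crossings, and the straight segments between consecutive crossings, form a $k\times k$ grid in which each edge is subdivided at most $t$ times. Contract each subdividing vertex into a nearest end of its segment.
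\end{proof}

For the upper bound we use the damage pattern of~\cite{Epp-EJC-14}. Playing the rows of a grid against its columns is a familiar way to bound its width from below (see, for instance,~\cite{HarWoo-13}); here we apply this idea directly to the minor.

\begin{theorem}
\label{thm:upper}
$f(n,m)\le\left\lceil\frac{n^2}{2m}-\frac12\right\rceil$.
\end{theorem}

\begin{proof}
Call the right hand side $r$. Some residue class of $x+y$ modulo $2r+1$ contains at most $n^2/(2r+1)\le m$ vertices; let $D$ be this class. A grid minor of $G-D$ is connected, so on its vertices $x+y$ is confined to $2r$ consecutive values. Along a line $x-y=a$ the sum $x+y$ increases in steps of two, so such a line contains at most $r$ of these vertices. It therefore suffices to find such a line meeting every row or every column of the minor.

Let $a$ be the least integer such that every row has a vertex with $x-y\le a$. By minimality, some row lies entirely in $x-y\ge a$. If the line $x-y=a$ misses a row, then that row lies entirely in $x-y<a$, because $x-y$ changes by one along each edge. Every column meets both of these rows, and so it meets the line.
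\end{proof}

The main theorem follows by choosing $q$.

\begin{corollary}[Eppstein]
\label{cor:main}
$f(n,m)=\Theta(\min\{n,n^2/m\})$. More precisely, $f(n,m)\ge n-m$, and if $m\ge n/2$ and $q$ is an integer nearest to $2m/n$, then
$$(1-\delta^2)\frac{n^2}{4m}-1<f(n,m)\le\left\lceil\frac{n^2}{2m}-\frac12\right\rceil,
\qquad\text{where}\quad
\delta=\left|1-\frac{2m}{nq}\right|\le\frac1{2q}.$$
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives $f(n,m)\ge n-m$ when $q=1$, and for every $q$ it gives
$$f(n,m)>\frac nq-\frac m{q^2}-1=(1-\delta^2)\frac{n^2}{4m}-1.$$
The upper bound is Theorem~\ref{thm:upper}. Thus $n/2\le f(n,m)\le n$ when $m\le n/2$. For larger $m$, the inequalities $\delta\le1/2$ and $f(n,m)\ge1$ show that $f(n,m)=\Theta(n^2/m)$.
\end{proof}

For example, when $n=120$ and $m=360$ we take $q=6$. Some $20\times20$ subgrid has at most ten damaged vertices, and it yields a $10\times10$ grid minor. On the other hand, the adversary can afford to delete every 41st diagonal, leaving no grid minor larger than $20\times20$.

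We remark on the rounding. In~\cite{Epp-EJC-14} the lower bound is written $\max\{n-m,n^2/4m-O(1)\}$. The second term must be read for $m\ge n/2$ (for small $m$ it exceeds $n$), and it is derived by treating $2m/n$ as an integer. Corollary~\ref{cor:main} gives this term whenever $2m/n$ is an integer. It also gives it whenever $m=\Omega(n^{4/3})$, since $q\ge m/n$ implies $\delta^2n^2/4m\le n^4/16m^3$.

For the remaining values of $m$ we do not prove that the additive error is $O(1)$, and the argument of~\cite{Epp-EJC-14} does not prove it either. That argument subtracts the number of damaged vertices in a square subgrid from its side length. Let $n=3r$ with $r$ even, and damage the $m=2r$ vertices on the two diagonals of the central $r\times r$ subgrid. A square subgrid of side $s$ with $r<s\le2r$ contains an $(s-r)\times(s-r)$ corner of the central subgrid, and a larger one contains all of it. In both cases it has at least $s-r$ damaged vertices. So the subtraction never gives more than $r$, whereas $n^2/4m=9r/8$. This has no effect on either of the two $\Theta$-formulas.

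\section{Shallow minors}

Theorem~\ref{thm:lower} already provides the shallow minors that we need. For the upper bound we use a weak form of the fact that the game of Hex has no draws~\cite{Gal-AMM-79}, and we include a standard parity proof in the manner of Sperner~\cite{Spe-AMSUH-28}. Two vertices of a grid \emph{touch} if they differ by at most one in each coordinate. When the vertices are colored, a \emph{cluster} is a connected component of the graph that joins touching vertices of the same color.

\begin{lemma}[Hex lemma]
\label{lem:hex}
In every two-coloring of the vertices of the $k\times k$ grid, some cluster meets two opposite sides, and hence meets every row or every column.
\end{lemma}

\begin{proof}
Suppose not; then $k\ge2$. Label a vertex $A$ if its cluster meets both the left side and the bottom side, and $B$ if its cluster meets the left side but not the bottom side. The corners of a unit square lie in at most two clusters, so if the square has an $AB$ edge then all four corners are labeled. Each unit square therefore has an even number of $AB$ edges and, summing over the squares, so does the boundary of the grid. But the right side has no labels, the top has no $A$, and the bottom has no $B$. The left side is fully labeled and runs from an $A$ to a $B$, so it has an odd number of $AB$ edges, a contradiction.
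\end{proof}

This lemma is the usual reason why a two-dimensional object cannot be divided into small pieces of two colors with pieces of the same color kept apart; see~\cite{BerDvoNor-15} for related results on treewidth. A chessboard fails to be such a division only at the corners of its squares, so that is where we put the damage.

\begin{lemma}
\label{lem:chessboard}
For all integers $s\ge2$ and $\lambda\ge0$ there is a set $D$ of at most $\lceil n/s\rceil^2\min\{4s,16\lambda+8\}$ vertices such that every grid minor of $G-D$ of depth at most $\lambda$ has side length less than $5s$.
\end{lemma}

\begin{proof}
Tile the integer lattice by $s\times s$ blocks, $\lceil n/s\rceil^2$ of which cover $G$, and color the blocks as a chessboard. Let $L=2\lambda+1$. On each of the four sides of each block, damage the first $L$ and the last $L$ vertices (the whole side if $s\le2L$), and let $D$ consist of the damaged vertices that lie in $G$.

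Undamaged vertices on different sides of a block are at distance at least $2L$. So if an undamaged walk of length at most $2L$ enters a block and then leaves it, it leaves through the side by which it entered. Such a walk stays within two adjacent blocks. In particular, if its ends have the same color, they lie in the same block.

Now take a $k\times k$ grid minor of $G-D$ of depth at most $\lambda$, and give each index $(i,j)$ the color of the center of $V_{ij}$. Centers with adjacent indices are joined by an undamaged walk of length at most $L$, and centers with touching indices by one of length at most $2L$. Hence all the centers of a cluster lie in one block. By Lemma~\ref{lem:hex}, some block $Q$ meets every row or every column of the minor; say every row. At most $4s$ rows contain a vertex on a side of $Q$. The other rows, being connected, lie inside $Q$, and each of them uses at least $k$ of its $s^2$ vertices. Thus $k\le4s+s^2/k$, which implies $k<5s$.
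\end{proof}

It remains only to choose the parameters.

\begin{theorem}[Eppstein]
\label{thm:shallow}
Let $\mu=\min\{n,\,n\sqrt{(\lambda+1)/m},\,n^2/m\}$. Then $f_\lambda(n,m)=\Theta(\mu)$, with constants independent of $n$, $m$, and $\lambda$.
\end{theorem}

\begin{proof}
The definition of $\mu$ gives $1<\mu\le n$ and
\begin{equation}
\label{eq:mu}
m\le(n/\mu)^2\min\{\mu,\lambda+1\},\qquad\text{with equality if }\mu<n.
\end{equation}

For the lower bound, apply Theorem~\ref{thm:lower} with $q=\lceil2n/\mu\rceil\le3n/\mu$. By~\eqref{eq:mu}, the integer $t$ is at most $\frac14\min\{\mu,\lambda+1\}$. So $t\le\lambda$, and $f_\lambda(n,m)\ge\lfloor\mu/3\rfloor-\lfloor\mu/4\rfloor\ge\lfloor\mu/12\rfloor$. Since also $f_\lambda(n,m)\ge1$, we have $f_\lambda(n,m)\ge\mu/24$.

For the upper bound, let $s=\lceil16\mu\rceil$; we show that $f_\lambda(n,m)<5s\le85\mu$. This is clear if $s>n$. Otherwise equality holds in~\eqref{eq:mu}, and the set given by Lemma~\ref{lem:chessboard} has size at most
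$$\left(\frac{2n}{s}\right)^2\min\{4s,16(\lambda+1)\}
=\min\left\{\frac{16n^2}{s},\frac{64n^2(\lambda+1)}{s^2}\right\}
\le\left(\frac n\mu\right)^2\min\{\mu,\lambda+1\}=m,$$
so the adversary can afford to delete it.
\end{proof}

Taking $\lambda=0$ gives the bound $\Theta(n/\sqrt m)$ for grid subgraphs. Taking $\lambda=n^2$ places no restriction on the minor, and gives $\Theta(\min\{n,n^2/m\})$ again.

\end{document}
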